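\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{A Short Proof for Plane Spanners of Degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every Delaunay triangulation has a subgraph of maximum degree 8 in which each Delaunay edge is stretched by a factor of less than $1.851$. This implies the theorem of Bose, Hill and Smid that plane spanners of degree 8 and spanning ratio $\approx 4.414$ exist, and lowers that ratio to $3.70$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, and let $G$ be a graph on $P$ whose edges are straight segments. We write $|pq|$ for Euclidean distance and $\delta_G(p,q)$ for the length of a shortest path from $p$ to $q$ in $G$. A subgraph $G$ of $H$ is a \emph{$t$-spanner} of $H$ if $\delta_G(p,q)\le t\cdot\delta_H(p,q)$ for all $p,q\in P$, and the least such $t$ is its \emph{spanning ratio}. When $H$ is not named, it is the complete graph.

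The Delaunay triangulation $DT(P)$ is a plane graph whose spanning ratio $C_{DT}$ is bounded by a constant. Dobkin \emph{et al.}~\cite{dobkin} proved a bound of about $5.08$, Keil and Gutwin~\cite{keil} reduced it to about $2.42$, and Xia~\cite{xia} showed that $C_{DT}<1.998$. A recent preprint of Mo \emph{et al.}~\cite{mo} gives a computer-assisted proof that $C_{DT}\le 1.5949$.

A vertex of $DT(P)$ can have degree $n-1$, so a good deal of work has gone into discarding edges from $DT(P)$, or from one of its variants, without making paths much longer. Table~\ref{tab:known} lists some of the results.

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
Source & Degree & Spanning ratio\\
\hline\hline
Bose, Gudmundsson and Smid~\cite{bgs} & 27 & $(\pi+1)\,C_{DT}\approx 8.27$\\
Kanj and Perkovi\'c~\cite{kp} & 14 & $(1+\frac{2\pi}{14\cos(\pi/14)})\,C_{DT}\approx 2.92$\\
Bose, Hill and Smid~\cite{bhs} & 8 & $(1+\frac{2\pi}{6\cos(\pi/6)})\,C_{DT}\approx 4.41$\\
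Bose, Carmi and Chaitman-Yerushalmi~\cite{bcc} & 7 & $(1+\sqrt2)^2\,C_{DT}\approx 11.65$\\
Bonichon \emph{et al.}~\cite{bghp} & 6 & $6$\\
Kanj, Perkovi\'c and T\"urko\u{g}lu~\cite{kpt} & 4 & $20$\\
\hline\hline
This paper & 8 & $(1+\frac{2\pi}{8\cos(\pi/8)})\,C_{DT}\approx 3.70$\\
\hline
\end{tabular}
\smallskip
\caption{Plane spanners of bounded degree, evaluated at $C_{DT}=1.998$.}\label{tab:known}
\end{table}

The main theorem of Bose, Hill and Smid~\cite{bhs} provides a subgraph of $DT(P)$ of maximum degree 8 in which the endpoints of every Delaunay edge $pq$ are joined by a path of length at most $(1+\frac{2\pi}{3\sqrt3})|pq|\approx 2.21\,|pq|$. We prove this statement with the smaller constant $1+\frac{\pi}{4\cos(\pi/8)}<1.851$. Our subgraph $G_8(P)$ is not their graph $D8(P)$, and two changes in the construction account for most of the simplification. First, we use eight cones instead of six, so that every wide gap at a vertex contains one empty cone for each of the two edges that bound it. Second, in place of their case-by-case rules for adding edges, we make one pass of deletions from the longest edge to the shortest. Deletions only widen gaps, so the degree bound is nearly immediate.

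Several ideas come from earlier work. From~\cite{bhs} we take the greedy choice of edges by bisector distance, the detours along canonical edges, the local minimum argument in Lemma~\ref{lem:lowest}, and the two ways of finishing a detour whose last edge is missing. Letting empty cones pay for the edges beside them goes back to Kanj and Perkovi\'c~\cite{kp}, who obtain degree $k$ and the factor $1+\frac{2\pi}{k\cos(\pi/k)}$ for every $k\ge14$. Bounding Delaunay paths by circular arcs is due to Keil and Gutwin~\cite{keil}. Lemma~\ref{lem:length} is a version of the path bounds in~\cite{kp,bhs}, for which we give a direct proof by convexity. The only result we use without proof is the numerical bound on $C_{DT}$.

Section~\ref{sec:build} defines $G_8(P)$, Section~\ref{sec:degree} bounds its degree, and Section~\ref{sec:spanner} bounds its spanning ratio.

\section{Building $G_8(P)$}\label{sec:build}

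Assume that $P$ does not lie on a line, and fix a Delaunay triangulation $DT=DT(P)$. Each of its edges is a chord of a disk with no point of $P$ in its interior. Choose the axes so that no segment between two points of $P$ has a direction that is a multiple of $\pi/8$.

From each point draw the eight \emph{rays} whose directions are odd multiples of $\pi/8$. They bound eight open \emph{cones} of angle $\theta=\pi/4$. Suppose that $q$ lies in the cone of $p$ bounded by the unit vectors $L$ and $R$. We write $q-p=\lambda L+\mu R$ and put $[pq]=\lambda+\mu$. Then $[pq]=[qp]$, and up to a constant factor this is the bisector distance of~\cite{bhs}. Sort the edges of $DT$ by increasing $[\,\cdot\,]$, breaking ties arbitrarily. The words \emph{earlier} and \emph{later} refer to this order.

All our definitions respect rotations by multiples of $\theta$ and reflection in the vertical axis. So when we study one cone of $p$, we may take it to be the \emph{top cone}, with $L$ in direction $5\pi/8$ and $R$ in direction $3\pi/8$. There $[pq]$ is proportional to the height of $q$ above $p$, and no two points of $P$ have the same height.

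\begin{definition}
Let $y$ and $z$ be consecutive neighbours of $p$ in one cone, with $[py]<[pz]$. Then $pyz$ is a triangle of $DT$, and we call $yz$ a \emph{canonical edge} of $p$, with \emph{lower end} $y$ and \emph{upper end} $z$. Take the cone to be the top cone, with $z$ clockwise from $y$. The direction of $z-y$ then lies in $(0,5\pi/8)$, and it determines the \emph{type} of $yz$ and the number of rays inside each corner of $pyz$ (Fig.~\ref{fig:types}):
\begin{center}
\upshape
\begin{tabular}{|l|c|c|c|c|}
\hline
Type & Direction of $z-y$ & Rays at $p$ & Rays at $y$ & Rays at $z$\\
\hline
\emph{flat} & $(0,\pi/8)$ & 0 & 2 & 2\\
\emph{slanted} & $(\pi/8,3\pi/8)$ & 0 & 3 & 1\\
\emph{steep} & $(3\pi/8,5\pi/8)$ & 0 & 4 & 0\\
\hline
\end{tabular}
\end{center}
An edge of $DT$ is called \emph{flat} if it is a flat canonical edge of some vertex.
\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.05]
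\foreach \s/\ya/\yb/\za/\zb/\nm in
 {0/-0.5/1.8/0.7/2.05/flat, 3.6/-0.35/1.3/0.75/2.3/slanted, 7.2/-0.45/1.3/0/2.8/steep}{
 \begin{scope}[xshift=\s cm]
  \coordinate (p) at (0,0);
  \coordinate (y) at (\ya,\yb);
  \coordinate (z) at (\za,\zb);
  \fill[black!8] (p)--(y)--(z)--cycle;
  \draw[dashed,gray] (112.5:2.8)--(p)--(67.5:2.8);
  \foreach \a in {22.5,67.5,112.5,157.5,202.5,247.5,292.5,337.5}{
   \draw[gray] (y)-- +(\a:0.38);
   \draw[gray] (z)-- +(\a:0.38);}
  \draw (y)--(p)--(z);
  \draw[very thick] (y)--(z);
  \fill (p) circle (1.3pt) (y) circle (1.3pt) (z) circle (1.3pt);
  \node[left] at (p) {$p$};
  \node[left=10pt] at (y) {$y$};
  \node[right=10pt] at (z) {$z$};
  \node at (0,-0.45) {\nm};
 \end{scope}}
\end{tikzpicture}
\caption{The three types of canonical edge, with the rays at $y$ and $z$.}\label{fig:types}
\end{figure}

\begin{definition}
Let $e$ be an edge of a subgraph $H$ of $DT$, and let $s$ be an endpoint of $e$. We say that $e$ is \emph{free at $s$ in $H$} if $e$ can be rotated about $s$, in at least one of the two directions, so that it crosses three rays before it meets another edge of $H$. Such a rotation sweeps two whole cones.
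\end{definition}

A free edge stays free when other edges are deleted. The algorithm is as follows.

\medskip
\noindent
\begin{tabular}{ll}
\textbf{Algorithm:} & \textbf{ConstructG8(P)}\\
\textbf{INPUT:} & The point set $P$.\\
\textbf{OUTPUT:} & A subgraph $G_8(P)$ of $DT$.
\end{tabular}
\begin{enumerate}[leftmargin=*,label=Step \arabic*:]
\item Compute $DT$ and sort its edges. Set $A=\emptyset$ and $H=DT$.
\item Examine the edges from earliest to latest. An edge $e$ is \emph{blocked} at its endpoint $s$ if $e$ is not free at $s$ in $DT$, and $A$ already has an edge at $s$ in the same cone as $e$. Add $e$ to $A$ if it is blocked at neither endpoint.
\item Examine the edges from latest to earliest. Keep $e$ if $e\in A$, or $e$ is flat, or $e$ is free at both endpoints in the current graph $H$. Otherwise delete $e$ from $H$.
\item Return $G_8(P)=H$.
\end{enumerate}

With the edges at each vertex stored in a circular list, each test takes constant time, so the running time is $O(n\log n)$. From now on we write $G$ for $G_8(P)$. Note that $A\subseteq G$, so every edge of $DT$ missing from $G$ is blocked at some endpoint.

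\section{$G_8(P)$ has Maximum Degree 8}\label{sec:degree}

\begin{theorem}\label{thm:degree}
Every vertex of $G_8(P)$ has degree at most 8.
\end{theorem}

\begin{proof}
Fix a vertex $s$. We charge each edge $e$ of $G$ at $s$ to one of the eight cones of $s$, using the first rule that applies.
\begin{enumerate}[label=(\alph*)]
\item If $e$ is free at $s$ in $G$, choose a rotation that shows this, and charge the first of the two cones it sweeps.
\item If $e$ is flat, choose a triangle that shows this. Its corner at $s$ contains two rays. Charge the cone between them.
\item Otherwise, charge the cone that contains $e$.
\end{enumerate}
In case (c), the edge $e$ was not free at $s$ at any stage. Hence it survived Step~3 because it is in $A$, and it entered $A$ as the first edge in its cone of $s$. So a cone that contains an edge of $G$ is charged at most once.

A cone $C$ that contains no edge of $G$ can be charged only by the nearest edge of $G$ on either side, and only if that edge lies in a cone adjacent to $C$. Suppose that two edges charge $C$. Then both cones adjacent to $C$ contain edges, so neither charge is of kind (a). Both edges are therefore flat canonical edges of the one triangle whose corner at $s$ contains $C$. This is impossible, since a triangle with $0$, $2$ and $2$ rays in its corners has only one side joining the corners with two rays. Thus no cone is charged twice. \qed
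\end{proof}

\section{$G_8(P)$ is a Spanner}\label{sec:spanner}

Put
\[
\kappa=\frac{\theta}{\sin\theta}\approx1.111,\qquad
t=1+2\kappa\sin\frac\theta2=1+\frac{\pi}{4\cos(\pi/8)}\approx1.8501 .
\]
To replace a missing edge $pq$, we leave $p$ along a nearby edge of $G$ and then follow canonical edges of $p$ towards $q$. Section~\ref{sec:length} bounds the length of such a path. Section~\ref{sec:paths} shows that only its last edge can be missing from $G$, and Section~\ref{sec:ratio} deals with that edge.

\subsection{Paths Around a Vertex}\label{sec:length}

We start with the standard consequence of the empty disk property.

\begin{lemma}\label{lem:disk}
Let $u,a,v$ be neighbours of $p$ in one cone, in this angular order. Then $\angle uap+\angle pav\ge\pi-\angle upv>3\theta$, and $a$ lies in the closed disk bounded by the circle through $p$, $u$ and $v$.
\end{lemma}

\begin{proof}
The points $u$ and $v$ lie on opposite sides of $pa$, and neither is interior to the empty disk with chord $pa$. Hence $\angle pua+\angle pva\le\pi$, and summing the angles of the triangles $pua$ and $pav$ gives the inequality. Its left side decreases as $a$ moves directly away from $p$, and equals $\pi-\angle upv$ when $a$ is on the circle. So $a$ is not beyond the circle. \qed
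\end{proof}

\begin{lemma}\label{lem:length}
Let $q_0,\dots,q_m$, with $m\ge0$, be neighbours of $p$ in the top cone, in clockwise order but not necessarily consecutive. If $q_0$ is the lowest of them, then
\[
|pq_0|+\sum_{i=1}^m|q_{i-1}q_i|\;\le\; t\,\ip{q_m-p}{R}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the linear function with $f(L)=1$ and $f(R)=t$. Since $R-L=(2\sin\frac\theta2,0)$, we have $f(1,0)=\kappa$. The inequalities $|w|\le f(w)\le t\ip wR$ hold for $w=L$ and $w=R$, because $t\cos\theta>1$, and hence for every non-negative combination $w$ of $L$ and $R$.

For points $u,v$ of the cone with $\angle upv=\alpha>0$, let $\ell(u,v)=|uv|\,\alpha/\sin\alpha$. This is the length of the arc from $u$ to $v$, avoiding $p$, of the circle through $p$, $u$ and $v$. Recall that $\alpha/\sin\alpha$ is increasing, convex and at least 1. As $|pq_0|\le f(q_0-p)$ and $f(q_m-p)\le t\ip{q_m-p}{R}$, it suffices to prove, by induction on $m$, that
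\begin{equation}\label{eq:arcs}
\sum_{i=1}^m\ell(q_{i-1},q_i)\le f(q_m-q_0).
\end{equation}

\emph{Case 1: the heights of $q_0,\dots,q_m$ increase.} This includes $m=0$. By linearity it is enough to show $\ell(u,v)\le f(v-u)$ for successive terms $u,v$. The vectors $L$, $u-p$, $v-p$, $v-u$, $(1,0)$ occur in this clockwise order. So the angle $\beta$ from $L$ to $v-u$ satisfies $\alpha<\beta<5\pi/8$, where $\alpha=\angle upv$. The ratio $f(v-u)/|uv|$ is a sinusoid $\varphi(\beta)$. It is positive, and hence concave, on $[0,5\pi/8]$, with
\[
\varphi(0)=1,\qquad \varphi(\theta)=t>\kappa,\qquad \varphi(5\pi/8)=\kappa .
\]
Therefore $\varphi(\beta)\ge\beta/\sin\beta$ for $\beta\le\theta$, and $\varphi(\beta)\ge\kappa$ for $\beta\ge\theta$. Either way $\varphi(\beta)\ge\alpha/\sin\alpha$, as required.

\emph{Case 2: the heights do not increase throughout.} Since $q_0$ is lowest, there are three successive terms $u,a,v$ with $a$ higher than both $u$ and $v$. The half-line from $p$ through $a$ crosses the segment $uv$ at a point $a_1$, and then the circle through $p$, $u$ and $v$ at a point $a_2$. The point $a$ is higher than $a_1$, so by Lemma~\ref{lem:disk} it lies on the segment $a_1a_2$. As $x$ moves along this segment the angles $\angle upx$ and $\angle xpv$ stay fixed, so $\ell(u,x)+\ell(x,v)$ is a convex function of $x$. At $a_1$ it is at most $\ell(u,v)$, because $\alpha/\sin\alpha$ is increasing. At $a_2$ it equals $\ell(u,v)$, because the two arcs add up. Hence $\ell(u,a)+\ell(a,v)\le\ell(u,v)$. Removing $a$ from the sequence thus does not decrease the left side of~\eqref{eq:arcs}, and induction applies. \qed
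\end{proof}

\subsection{Paths in $G_8(P)$}\label{sec:paths}

\begin{lemma}\label{lem:nonflat}
Let $yz$ be a slanted or steep canonical edge of $p$ with upper end $z$. Then $yz$ is free at $y$ in $DT$, and $yz$ is earlier than $pz$.
\end{lemma}

\begin{proof}
The corner of $pyz$ at $y$ contains at least three rays, which gives the first claim. If $yz$ is steep, then $[pz]=[py]+[yz]$. If it is slanted, then $z-y=\lambda U+\mu R$ with $\lambda,\mu>0$, where $U=\sqrt2R-L$ is the unit vector in direction $\pi/8$. In the basis $L,R$, the coefficient of $R$ in $z-p=(y-p)+(z-y)$ exceeds $\sqrt2\lambda+\mu$. So $[pz]>\lambda+\mu=[yz]$. \qed
\end{proof}

\begin{definition}\label{def:detour}
Let $pq$ be an edge of $DT$ that is not in $G$ and is blocked at $p$. Let $pr$ be the earliest edge of $A$ in the cone of $p$ containing $q$, so that $[pr]<[pq]$. Take this cone to be the top cone, with $q$ clockwise from $r$. Thus $R$ is the boundary direction on the side of $pq$ away from $r$.

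Go counterclockwise from $q$ through the neighbours of $p$, and stop at the first one that is joined to $p$ in $G$. This happens at $r$ or sooner. Name the visited vertices $q_0,\dots,q_m=q$ in clockwise order, so that $pq_0\in G$ and $pq_1,\dots,pq_m\notin G$. The path $p,q_0,\dots,q_m$ is the \emph{detour} from $p$ to $q$.
\end{definition}

\begin{lemma}\label{lem:lowest}
The vertex $q_0$ is the lowest of $q_0,\dots,q_m$.
\end{lemma}

\begin{proof}
Suppose first that $q_0=r$, and that the lowest vertex is some $q_j\ne r$. As $r$ is lower than $q$, we have $0<j<m$, and $q_j$ is the lower end of both $q_{j-1}q_j$ and $q_jq_{j+1}$. The corners at $q_j$ on both sides of $q_jp$ therefore contain rays. So $q_jp$ is the only edge of $DT$ in its cone of $q_j$, and it is not blocked at $q_j$. Being earlier than $pr$, it is not blocked at $p$ either. Hence $pq_j\in A$, a contradiction.

Now suppose that $q_0\ne r$. Then $pq_0$ lies strictly between $pr$ and $pq$, so the corners at $p$ on both sides of $pq_0$ contain no ray. Thus $pq_0$ is not flat, and it is not free at $p$ in $DT$. It is not in $A$ either, since it would then be later than $pr$ and so blocked at $p$. Hence Step~3 kept $pq_0$ because it was free at $p$ at that moment. The edge $pr$ was still present on one side of it in the same cone, so $pq_1,\dots,pq_m$ on the other side had all been deleted already. These edges are therefore later than $pq_0$. \qed
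\end{proof}

\begin{lemma}\label{lem:present}
Every edge of the detour is in $G$, except possibly the last. If the last edge is not in $G$, then it is slanted or steep with upper end $q$, and $pq$ is not free at $q$ in $DT$.
\end{lemma}

\begin{proof}
The edge $pq_0$ and all flat edges are in $G$. Let $yz$ be a slanted or steep canonical edge of $p$ on the detour, with upper end $z$. By Lemma~\ref{lem:lowest} we have $z\ne q_0$, so $pz\notin G$. By Lemma~\ref{lem:nonflat}, the edge $yz$ is free at $y$, and $pz$ has already been deleted when Step~3 examines $yz$. So $yz$ is kept provided that, rotated about $z$ towards and past $p$, it crosses three rays before it meets an edge of $DT$ other than $zp$.

If $z\ne q$, this rotation covers an angle greater than $3\theta$ by Lemma~\ref{lem:disk}, and so it crosses three rays. If $z=q$ and $pq$ is free at $q$ in $DT$, then $qp$ crosses three rays when rotated away from $y$, since the corner of $pyq$ at $q$ contains at most one. Our rotation crosses the same three rays. \qed
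\end{proof}

\subsection{The Spanning Ratio of $G_8(P)$}\label{sec:ratio}

\begin{theorem}\label{thm:main}
The graph $G_8(P)$ is a plane graph of maximum degree at most 8, and every edge $pq$ of $DT(P)$ satisfies
\[
\delta_{G_8(P)}(p,q)\le\Bigl(1+\frac{\pi}{4\cos(\pi/8)}\Bigr)|pq|=t\,|pq|.
\]
Consequently its spanning ratio with respect to the complete graph is at most $t\cdot C_{DT}<3.70$.
\end{theorem}

\begin{proof}
The graph $G$ is plane because it is a subgraph of $DT$, and Theorem~\ref{thm:degree} bounds its degree. We prove the inequality by induction along the order of the edges. We may assume that $pq\notin G$ and that $pq$ is blocked at $p$. Consider the detour from $p$ to $q$, and let $yq$ be its last edge. If $yq\in G$, then Lemmas~\ref{lem:length}, \ref{lem:lowest} and~\ref{lem:present} give $\delta_G(p,q)\le t\ip{q-p}{R}\le t|pq|$.

Suppose that $yq\notin G$. The same lemmas, with Lemma~\ref{lem:length} applied to $q_0,\dots,q_{m-1}$, give
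\begin{equation}\label{eq:py}
\delta_G(p,y)\le t\,\ip{y-p}{R},
\end{equation}
and show that $yq$ is slanted or steep with upper end $q$. By Lemma~\ref{lem:nonflat}, the edge $yq$ is free at $y$ in $DT$ and is earlier than $pq$.

\emph{Case 1: $yq$ is slanted.} The edge $yq$ cannot be blocked at $y$, so it is blocked at $q$, and there is a detour from $q$ to $y$. Because $qy$ is free at $y$ in $DT$, Lemma~\ref{lem:present} shows that this whole detour is in $G$. The ray of $q$ in direction $-R$ bounds the cone of $q$ containing $y$, and lies inside the corner of $pyq$ at $q$. So no edge lies between $qy$ and this ray, and for this detour the role of $R$ in Definition~\ref{def:detour} is played by $-R$. Lemmas~\ref{lem:length} and~\ref{lem:lowest} give $\delta_G(q,y)\le t\ip{y-q}{-R}$. Adding~\eqref{eq:py}, we get
\[
\delta_G(p,q)\le t\,\ip{q-p}{R}\le t\,|pq|.
\]

\emph{Case 2: $yq$ is steep.} Let $w$ be the unit vector in the direction of $q-y$. By induction, $\delta_G(y,q)\le t|yq|=t\ip{q-y}{w}$. The direction $w$ lies between $y-p$ and $R$, so $\ip{y-p}{R}\le\ip{y-p}{w}$. Adding~\eqref{eq:py}, we get
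\[
\delta_G(p,q)\le t\,\ip{q-p}{w}\le t\,|pq|.
\]

Finally, applying the inequality to each edge of a shortest path in $DT$ bounds the spanning ratio of $G$ by $t\cdot C_{DT}$. This is less than $3.70$ because $C_{DT}<1.998$~\cite{xia}. \qed
\end{proof}

Since $t<1+\frac{2\pi}{3\sqrt3}$, this improves the bound of~\cite{bhs} whatever the value of $C_{DT}$. With the bound $C_{DT}\le1.5949$ of~\cite{mo}, the spanning ratio of $G_8(P)$ is less than $2.96$.

\end{document}
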